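\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{num}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SHS}{\mathrm{SH}^{S^1}}
\newcommand{\DMe}{\widetilde{\mathrm{DM}}{}^{\mathrm{eff}}}
\newcommand{\Cor}{\widetilde{\mathrm{Cor}}}
\newcommand{\tc}{\tilde{\mathrm c}}
\newcommand{\tM}{\widetilde{\mathrm M}}
\newcommand{\LL}{\mathrm L}
\newcommand{\nis}{\mathrm{Nis}}
\newcommand{\qf}{\mathrm{qf}}
\newcommand{\tD}{\widetilde\Delta}
\DeclareMathOperator{\Hom}{Hom}
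\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator*{\colim}{colim}

\title{A sharp cancellation theorem for Milnor-Witt motives over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14F42; Secondary: 14C25, 19E15}
\keywords{Cancellation theorem, Milnor-Witt correspondences, moving lemma, tubular neighborhoods}

\begin{document}

\begin{abstract}
Let $S$ be a smooth scheme of dimension $d$ over a perfect field of any characteristic. We prove that the Tate twist is bijective on morphisms of effective Milnor-Witt motives over $S$, with integral coefficients, as soon as the target has been twisted $d-1$ times. For every such $S$ with $d\geq 2$, we show that $d-2$ twists do not suffice.
\end{abstract}

\maketitle

\section*{Introduction}

The cancellation theorem allows one to compute morphisms of motives without inverting the Tate object. For Milnor-Witt motives it is due to Fasel and {\O}stv{\ae}r \cite{FO}, and it is one of the main results of the book \cite{MW}. It states that the functor $\mathscr C\mapsto\mathscr C(1)$ is fully faithful on $\DMe(k)$ when $k$ is an infinite perfect field of characteristic different from $2$. In this paper we replace the field by a smooth scheme of any dimension, and we determine the weights in which cancellation persists (Theorems \ref{thm:main} and \ref{thm:sharp}).

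\begin{thm*}
Let $k$ be a perfect field, let $S$ be a smooth $k$-scheme of dimension $d$ and let $n\geq 0$. The homomorphism
\[
\Hom_{\DMe(S)}(\mathscr C,\mathscr D(n))\to \Hom_{\DMe(S)}(\mathscr C(1),\mathscr D(n+1))
\]
is bijective for all complexes of Milnor-Witt sheaves $\mathscr C$ and $\mathscr D$ if and only if $n\geq d-1$.
\end{thm*}

The theorem of \cite{FO} is contained in the case $d=0$. The same proof gives the same statement for Voevodsky's motives. The criterion on which it rests (Theorem \ref{thm:criterion}) also holds over singular bases.

Over fields, the subject is well understood. Voevodsky's argument \cite{Voe10} has been adapted to framed correspondences \cite{AGP,EHKSY21}, to cohomological correspondences \cite{DK} and to finite flat correspondences \cite{Bac}. Imperfect fields are treated in \cite{Sus17,Gar} after inverting the characteristic, and integrally by Druzhinin's strict homotopy invariance theorem \cite{Dru}. All these proofs work with presheaves and then pass to Nisnevich sheaves by strict homotopy invariance. That property fails over bases of positive dimension \cite{DKO}, so another argument is needed.

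We argue as follows. By the gluing theorem, the question is whether $T$-loops commute with the stalk at a point $x\in S$. This stalk is computed on a henselian tubular neighborhood of $x$. We show that in weight at least $d$ all classes on this neighborhood can be moved so that their supports are families of points. Consequently, a Zariski tubular neighborhood gives the same answer. In weight $d-1$ the supports are families of curves, and the loop coordinate can be used to absorb the extra dimension.

Several ideas are borrowed. Tubular neighborhoods of this kind are due to Levine \cite{Lev07} and are also used in \cite{DKO}. Our moving lemma combines Suslin's moves of the simplex depending on a point of the variety \cite{Sus00} with Bloch's blow-ups of faces \cite{Blo}; see \cite{Kai} for another approach to Suslin's lemma. Quasi-finite supports go back to \cite{FS}. The counterexample is a higher-dimensional relative of the surface singularities that Ayoub used to disprove the connectivity conjecture \cite{Ayo}.

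In positive characteristic the residue fields of $S$ need not be perfect, and there we use the main theorem of the preprint \cite{Dru}. We prove nothing in mixed characteristic.

\subsection*{Outline of the paper}
Section \ref{sec:recollections} collects the results we quote, and Section \ref{sec:moving} contains the moving lemma. In Section \ref{sec:tubes} we compare the two tubular neighborhoods and deduce a general criterion for cancellation. We apply it to Milnor-Witt motives in Section \ref{sec:cancellation} and prove that the bound is optimal in Section \ref{sec:optimal}.

\subsection*{Conventions}
We fix a perfect field $k$. Schemes are separated. A \emph{base scheme} is a scheme of finite type over a finitely generated field extension of $k$. Presheaves take finite disjoint unions to products, and they are extended to pro-objects by taking colimits. For a presheaf of spectra $G$ and a closed subset $W\subset Y$ we set
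\[
G_W(Y)=\fib\big(G(Y)\to G(Y\setminus W)\big),\qquad (\Omega_TG)(Y)=G_{Y\times 0}(Y\times\AAA^1).
\]
The Suslin construction is $C_*G=|G(-\times\Delta^\bullet)|$.

\section{Recollections}\label{sec:recollections}

\subsection{Sheaves of spectra}

Let $S$ be a base scheme. We denote by $\SHS(S)$ the $\infty$-category of $\AAA^1$-invariant Nisnevich sheaves of spectra on $\Sm_S$, and by $\LL$ the localization functor from presheaves. Maps inverted by $\LL$ are called motivic equivalences. At a point $y\in S$ with closure $i\colon\bar y\to S$, an object $G$ has a \emph{stalk} $y^*G$ and a \emph{costalk} $y^!G=y^*i^!G$, both in $\SHS(k(y))$.

\begin{num}\label{num:facts}
We use the following standard facts.
\begin{enumerate}
\item The functors $y^*$, for $y\in S$, are jointly conservative.
\item Filtering by the dimension of supports in $S$ gives a finite filtration of $G$ whose graded pieces are sums of the objects $y_*y^!G$.
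\item If $K$ is a field, then $G\in\SHS(K)$ vanishes if $G(K')=0$ for all finitely generated separable extensions $K'/K$. Moreover, $\pi_*G(K')\to\pi_*G(K'(t))$ is injective.
\end{enumerate}
The first two follow from the gluing theorem \cite[\S3, Thm.~2.21]{MV} by induction on the dimension. For the third, see \cite{Mor} and \cite{HK}.
\end{num}

\begin{num}
Let $\partial Y$ be a strict normal crossings divisor in a smooth scheme $Y$. Its \emph{strata} are the intersections of its components, including $Y$ itself. We write $G(Y,\partial)$ for the total fiber of the cube formed by the values of $G$ on the strata. The skeleton filtration of a simplicial spectrum gives
\begin{equation}\label{eq:skeleta}
|G(\Delta^\bullet)|\simeq\colim_a\Sigma^aG(\Delta^a,\partial).
\end{equation}
We call the transition maps \emph{suspensions}. They are equivalences if $G$ is $\AAA^1$-invariant.
\end{num}

\subsection{Framed presheaves}

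We say that $G\in\SHS(S)$ \emph{has transfers} if it extends to a presheaf of spectra on the $\infty$-category of framed correspondences over $S$ \cite{EHKSY21}. A morphism there is a span $U\leftarrow Z\to U'$, with $Z$ finite syntomic over $U$, together with a trivialization of the cotangent complex of $Z/U$ in $K$-theory. A \emph{framed presheaf} is a presheaf of abelian groups on this category. It gives a stable linear framed presheaf in the sense of \cite{GP}, see \cite[\S3.4]{EHKSY21}.

For a smooth scheme $U$, let $U_1$ be the system of \'etale neighborhoods of $U\times 0$ in $U\times\AAA^1$, and put $U_1^\circ=U_1\setminus(U\times 0)$.

\begin{thm}\label{thm:strict}
Let $K$ be an infinite field and $M$ an $\AAA^1$-invariant framed presheaf on $\Sm_K$.
\begin{enumerate}
\item The presheaves $H^i_{\nis}(-,M_{\nis})$ are $\AAA^1$-invariant.
\item If $V\subset\AAA^1_K$ is open, then $M(V)=M_{\nis}(V)$ and $H^1_{\nis}(V,M_{\nis})=0$.
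\item If $U$ is the henselization of a smooth scheme at a point, then $M(U_1)\to M(U_1^\circ)$ is injective, and $M(U\times\Gm)/M(U\times\AAA^1)\to M(U_1^\circ)/M(U_1)$ is bijective.
\end{enumerate}
\end{thm}

This is \cite[Thms.~1.1 and 2.15, Cor.~2.16]{GP}, completed by \cite{DP} in characteristic $2$. For imperfect $K$, part (1) is the main theorem of \cite{Dru}.

We call a presheaf of spectra $H$ on $\Sm_K$ \emph{weakly framed} if the presheaves $\pi_iC_*H$ are framed.

\begin{coro}\label{cor:framed}
Let $K$ be infinite and $H$ weakly framed.
\begin{enumerate}
\item $\LL H$ is the Nisnevich sheafification of $C_*H$. In particular, $\LL H$ and $C_*H$ agree on fields.
\item The map $H(-\times\Gm)\to(\LL H)(-\times\Gm)$ is a motivic equivalence.
\item The map from $U\mapsto\fib(H(U_1)\to H(U_1^\circ))$ to $\Omega_T\LL H$ is a motivic equivalence.
\end{enumerate}
\end{coro}

\begin{proof}
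Part (1) follows from Theorem \ref{thm:strict}(1) and the descent spectral sequence. Part (2) can then be checked on fields, where it follows from Theorem \ref{thm:strict}(2).

The source in (3), as a functor of $H$, preserves colimits. It also preserves $\AAA^1$-homotopies, because of the map $(U\times\AAA^1)_1\to U_1\times\AAA^1$. We may therefore replace $H$ by $C_*H$. By Theorem \ref{thm:strict}(3), the source is then locally equivalent to $\Omega_TH$, and (2) applies.
\end{proof}

\subsection{Coniveau}

The following notion is modeled on the birational tower of \cite{Pel}.

\begin{dfn}
Let $K$ be a field and $q$ an integer. An object $E'\in\SHS(K)$ is \emph{$q$-birational} if $E'_W(Y)=0$ whenever $Y$ is smooth and $W$ has codimension $\geq q$. An object $E$ has \emph{coniveau $\geq q$} if every map from $E$ to a $q$-birational object is null.
\end{dfn}

The objects of coniveau $\geq q$ form the localizing subcategory generated by the quotients $Y/(Y\setminus W)$ with $W$ of codimension $\geq q$. In particular, they are preserved by field extensions. The condition is empty for $q\leq 0$.

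\begin{prop}\label{prop:levine}
Let $K$ be infinite and let $E\in\SHS(K)$ have coniveau $\geq q$. Let $Y$ be smooth and affine, with a strict normal crossings divisor. Let $W'\subset Y$ be closed and of codimension $\geq q$ in each stratum, and let $\alpha\in\pi_*E(Y\setminus W',\partial)$. For some $b$, there is a closed subset $W\supset W'\times\Delta^b$, of codimension $\geq q$ in each stratum of $Y\times\Delta^b$, such that the suspension of $\alpha$ vanishes in $E((Y\times\Delta^b)\setminus W,\partial)$.
\end{prop}

\begin{proof}
For smooth $V$, put $E'(V)=|\colim_WE((V\times\Delta^\bullet)\setminus W)|$, where $W$ has codimension $\geq q$ in $V\times F$ for each face $F$. We use three results of Levine, which hold over any infinite field.
\begin{itemize}
\item If $V$ is affine, then $E'(V)$ is unchanged when $W$ is also required to have codimension $\geq q$ in $C\times F$ for finitely many given subvarieties $C\subset V$ \cite[Thm.~2.6.2(2)]{Lev06}.
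\item The pull-backs defined on such supports make $E'$ an object of $\SHS(K)$, with a map $E\to E'$ (\cite{Lev06} and \cite[Thm.~4.1.1]{Lev08}).
\item The object $E'$ is $q$-birational, by the localization theorem \cite[Thm.~3.2.1]{Lev08}.
\end{itemize}
Hence $E\to E'$ is null, and $\alpha$ maps to zero in
\[
E'(Y\setminus W',\partial)\simeq E'(Y,\partial)\simeq\big|\colim_WE\big((Y\times\Delta^\bullet)\setminus W,\partial Y\times\Delta^\bullet\big)\big|.
\]
Here $W$ runs through the subsets in the statement. We conclude with the skeleton filtration \eqref{eq:skeleta}.
\end{proof}

\section{A moving lemma}\label{sec:moving}

In this section $K$ is an infinite field, $e\geq 0$ and $\Delta=\Delta^a_K\times\Delta^b_K$. The barycentric coordinates $t_1,\dots,t_M$ of $\Delta$ form two \emph{blocks}, one for each factor.

\subsection{Blowing up faces}

A \emph{face blow-up} $\tD\to\Delta$ is a composite of blow-ups along strata of the boundary. At each step, the new boundary is the preimage of the old one.

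\begin{lem}\label{lem:blowup}
\begin{enumerate}
\item For $E\in\SHS(K)$, the map $E(\Delta,\partial)\to E(\tD,\partial)$ is an equivalence.
\item Given finitely many monomials in the $t_i$, there is a face blow-up on which they are locally totally ordered by divisibility.
\end{enumerate}
\end{lem}

\begin{proof}
Part (2) is the principalization of monomial ideals \cite{Gow}, applied to each pair of monomials.

For (1), consider one blow-up $\pi\colon Y'\to Y$ with center $C\subset\partial Y$, and regard closed subsets as presheaves on $\Sm_K$. If $Z$ is a stratum, then $\pi^{-1}Z$ is obtained by gluing $\pi^{-1}(C\cap Z)$ to the blow-up of $Z$ in $C\cap Z$, along the exceptional divisor of the latter. By \cite[\S3, Rem.~2.30]{MV}, the maps $\pi^{-1}Z\to Z$ and $\pi^{-1}(C\cap Z)\to C\cap Z$ have the same cofiber in $\SHS(K)$. Taking the colimit over the strata in $\partial Y$, we obtain the same statement for $Z=\partial Y$. Since $C\subset\partial Y$, the cofibers for $Y$ and for $\partial Y$ agree.
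\end{proof}

\subsection{Generic functions}

A space of functions on a scheme \emph{separates $r$ points} if, after extending scalars, it surjects onto the functions on any $r$ distinct geometric points. On an affine scheme $X$, the polynomials of degree $\leq r$ have this property. Those that vanish at a rational point $x$ have it on $X\setminus x$.

\begin{lem}\label{lem:bertini}
Let $X$ and $U$ be $K$-schemes of finite type, let $r>\dim U$, and let $\mathcal P$ be a finite-dimensional space of functions on $X$ separating $r$ points. Let $Y\subset X\times\AAA^M\times U$ be constructible, with fibers over $U$ of dimension $\leq e+M$. Then there is $P\in\mathcal P^M$ such that $\{(z,u)\mid (z,P(z),u)\in Y\}$ has fibers over $U$ of dimension $\leq e$.
\end{lem}

\begin{proof}
Consider the constructible set of tuples $(P,u,z_1,\dots,z_r)$ with the $z_j$ distinct and $(z_j,P(z_j),u)\in Y$ for all $j$. Prescribing the values $P(z_j)$ imposes $rM$ independent conditions on $P$. So the set has dimension at most
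\[
\dim U+r(e+M)+\dim\mathcal P^M-rM<\dim\mathcal P^M+r(e+1).
\]
If $P$ fails the conclusion, the fiber over $P$ has dimension $\geq r(e+1)$. Such $P$ therefore lie in a proper closed subset of $\mathcal P^M$, and $K$ is infinite.
\end{proof}

\subsection{Moving supports}

For $t\in\Delta$, $v\in\AAA^M$ and $s\in\AAA^1$, put
\[
\nu_i=1+s\Big(v_i-\sum_jt_jv_j\Big),
\]
where $j$ runs through the block of $i$. Then $t\nu=(t_i\nu_i)_i$ is a point of $\Delta$, and it lies in every face containing $t$. Let $X$ be an affine $K$-scheme of finite type. A face blow-up and a morphism $P\colon X\to\AAA^M$ give an $X$-morphism
\[
\Phi\colon X\times\tD\times\AAA^1\to X\times\Delta,\qquad (z,u,s)\mapsto(z,t\nu),\quad\text{where } t=t(u),\ v=P(z).
\]
It respects the boundaries, and at $s=0$ it is the projection.

\begin{prop}\label{prop:moving}
Let $W\subset X\times\Delta$ be a subset such that, for each face $F$, the closure of $W\cap(X\times F)$ has dimension $\leq e+\dim F$. For suitable $\tD$ and $P$, the closure of $\Phi^{-1}W$ has fibers of dimension $\leq e$ over $\tD\times\Gm$.
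\end{prop}

\begin{proof}
Choose coordinates $z_1,\dots,z_l$ on $X$. Let $F$ be a face, let $J$ be the set of indices $i$ with $t_i|_F\neq 0$, and put $c=e+\dim F$. For each choice of $c+1$ coordinates among the $z_j$ and the $t_i$ with $i\in J$, choose a nonzero polynomial
\[
f=\sum_\alpha f_\alpha(z)\,t^\alpha
\]
in these coordinates that vanishes on $W\cap(X\times F)$. The sum is over the $\alpha$ with $f_\alpha\neq 0$. Do this for all faces, and choose $\tD$ on which all the monomials $t^\alpha$ that occur are locally totally ordered.

Put $U=\tD\times\Gm$. Let $Y_F\subset X\times\AAA^M\times U$ be the closure of the set of points $(z,v,u,s)$ such that $t(u)$ is interior to $F$ and $(z,t\nu)\in W$. Near a given point of $\tD$, one monomial $t^\beta$ of $f$ divides all the others. It is invertible on the interior of $F$. Hence the regular function
\[
t^{-\beta}f(z,t\nu)=\sum_\alpha(t^\alpha/t^\beta)\,f_\alpha(z)\,\nu^\alpha
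\]
vanishes on $Y_F$. On the fiber over a point $(u,s)$, this is a nonzero polynomial in the chosen $c+1$ coordinates among the $z_j$ and $\nu_i$, because the coefficient of $\nu^\beta$ is $f_\beta$. Thus the image of that fiber of $Y_F$ under $(z,(\nu_i)_{i\in J})$ has dimension $\leq c$.

For $i,j$ in one block we have $\nu_i-\nu_j=s(v_i-v_j)$, and $s\neq0$. So the affine map $v\mapsto(\nu_i)_{i\in J}$ has rank $\geq\dim F$. The fibers of $Y_F$ over $U$ therefore have dimension at most $c+M-\dim F=e+M$.

Apply Lemma \ref{lem:bertini} to $Y=\bigcup_FY_F$. The resulting closed subset of $X\times U$ contains the part of $\Phi^{-1}W$ over $U$, hence also its closure.
\end{proof}

\section{Zariski vs.\ henselian tubular neighborhoods}\label{sec:tubes}

\subsection{Definitions}\label{sec:setting}

Let $K$ be an infinite finitely generated extension of $k$, let $S$ be an affine $K$-scheme of finite type and let $x\in S(K)$. Fix $m\geq 0$ and put $X=S\times\AAA^m$. We write $x$ also for the point $(x,0)$. Unless stated otherwise, $m=0$.

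For $U\in\Sm_K$, an \emph{$h$-neighborhood} is an \'etale morphism $N\to X\times U$ which is an isomorphism over $x\times U$. It is a \emph{$z$-neighborhood} if it is an open immersion. For $\natural\in\{h,z\}$, $e\geq 0$ and a presheaf of spectra $G$ on $\Sm_S$, we set
\[
\tau^\natural_eG(U)=\colim_{N,W}G_W(N),\quad
\tau^\natural G(U)=\colim_NG(N),\quad
Q^\natural_eG(U)=\colim_{N,W}G(N\setminus W).
\]
Here $N$ runs through the $\natural$-neighborhoods, and $W$ through the closed subsets of $N$ whose fibers over $U$ have dimension $\leq e$. These presheaves on $\Sm_K$ form a cofiber sequence $\tau^\natural_eG\to\tau^\natural G\to Q_e^\natural G$.

\begin{lem}\label{lem:tube}
\begin{enumerate}
\item Restriction to $x\times U$ gives an equivalence $\LL\tau^hG\simeq x^*\LL G$.
\item If $G\in\SHS(S)$, then $\tau_0^zG\to\tau_0^hG$ is a Nisnevich local equivalence.
\item If $G\in\SHS(S)$ has transfers, then $\tau^\natural G$ and $Q_e^\natural G$ are weakly framed.
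\end{enumerate}
\end{lem}

\begin{proof}
(1) Replacing $S$ by $X$, we may assume $m=0$. The functor $\tau^h$ preserves colimits and $\AAA^1$-homotopies. It preserves Nisnevich local equivalences, since for henselian local $U$ it evaluates $G$ on a henselian local scheme. So $\LL\tau^h$ is defined on $\SHS(S)$. It kills the schemes lying over $S\setminus x$, and $\tau^hx_*=\mathrm{id}$. The gluing theorem gives the claim.

(2) Let $U$ be henselian local and $W$ quasi-finite over $U$. The localization of $W$ at the closed point of $x\times U$ is finite over $U$, and it maps to $X\times U$ by a closed immersion. So both colimits run over the same supports, and \'etale excision applies.

(3) Let $U\leftarrow Z\to U'$ be a framed correspondence, and let $(N',W')$ be given over $U'$. Let $N$ be the Weil restriction of $N'\times_{U'}Z$ along $X\times Z\to X\times U$. This is a $\natural$-neighborhood, and $N\leftarrow N\times_UZ\to N'$ is a framed correspondence over $S$. Let $W\subset N$ be the image of the preimage of $W'$. As $Z$ is finite over $U$, the subset $W$ is closed with fibers of dimension $\leq e$. The correspondence restricts to one from $N\setminus W$ to $N'\setminus W'$.

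After shrinking $N$, the map $N\times_UZ\to N'$ is determined by its restriction over $x$. So the construction is compatible with sums, composition and base change. Applying it to $U\times\Delta^a\leftarrow Z\times\Delta^a\to U'\times\Delta^a$, relative to the faces, gives the transfers by \eqref{eq:skeleta}.
\end{proof}

\subsection{Small supports}

\begin{thm}\label{thm:supports}
Let $G\in\SHS(S)$ have transfers. Suppose that $y^!G$ has coniveau $\geq\dim\bar y+m-e$ for every $y\in S$ with $x\in\bar y$. Then $\tau_e^\natural G\to\tau^\natural G$ is a motivic equivalence for $\natural=h,z$.
\end{thm}

\begin{proof}
We must show that $\LL Q=0$, where $Q=Q_e^\natural G$. By \ref{num:facts}(2), we may assume $G=y_*E$, so that $G(N)=E(N_y)$. This object has transfers, being built from the original one by sections with supports and filtered colimits. If $x\notin\bar y$, then $Q=0$. Otherwise $E$ has coniveau $\geq q=\dim\bar y+m-e$. If $q\leq 0$, the whole preimage of $\bar y$ is an allowed support, and again $Q=0$. Assume $q>0$.

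Let $K'/K$ be finitely generated and separable. By Lemma \ref{lem:tube}(3), Corollary \ref{cor:framed} and \eqref{eq:skeleta}, every element of $\pi_*\LL Q(K')$ comes from a class
\[
\alpha\in\pi_*E(N_y\setminus W',\partial).
\]
Here $N\to X\times\Delta^a_{K'}$ is an affine neighborhood and $W'\subset N$ has fibers of dimension $\leq e$. The scheme $N_y$ is a localization of a smooth affine $k(y)$-scheme, and $W'_y$ has codimension $\geq q$ in each of its strata.

We spread out $K'$, apply Proposition \ref{prop:levine} over $k(y)$, and return to $K'$. Put $\Delta=\Delta^a_{K'}\times\Delta^b$. Replace $N$ and $W'$ by their products with $\Delta^b$, and $\alpha$ by its suspension. We obtain a closed subset $W\supset W'_y$ of $N_y$, of codimension $\geq q$ over each face of $\Delta$, such that $\alpha$ vanishes in $E(N_y\setminus W,\partial)$.

The part of $W$ over a face $F$ has closure of dimension at most
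\[
\dim\bar y+m+\dim F-q=e+\dim F.
\]
We may thus apply Proposition \ref{prop:moving} over $K'$ to the image of $W$ in $X\times\Delta$. Since $\Phi$ is an $X$-morphism, $\Phi^{-1}N$ is a $\natural$-neighborhood over $\tD\times\AAA^1$. The closure of $\Phi^{-1}W'_y$ in it has fibers of dimension $\leq e$. For $s\neq0$ this is the proposition, and for $s=0$ the fibers are contained in those of $W'$. So $\Phi^*\alpha$ defines an element of $\pi_*Q(\tD\times\AAA^1,\partial)$.

At $s=1$ this element is zero, because the closure of $\Phi^{-1}W$ is an allowed support there. At $s=0$ it is the pull-back of $\alpha$. Hence $\alpha$ vanishes in $\LL Q(\tD,\partial)$. By Lemma \ref{lem:blowup} it vanishes in $\LL Q(\Delta,\partial)$, which is a shift of $\LL Q(K')$. We conclude by \ref{num:facts}(3).
\end{proof}

\begin{coro}\label{cor:zariski}
Suppose that $G$ has transfers and that $y^!G$ has coniveau $\geq\dim\bar y$ whenever $x\in\bar y$. Then $\LL\tau^zG\simeq x^*G$.
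\end{coro}

\begin{proof}
We have $\LL\tau^zG\simeq\LL\tau_0^zG\simeq\LL\tau_0^hG\simeq\LL\tau^hG\simeq x^*G$.
\end{proof}

\subsection{Stalks and costalks}

\begin{num}\label{num:localize}
Let $S$ be any base scheme with infinite residue fields, and put $c(x)=\dim\mathcal O_{S,x}$. Questions about a point $x$ can be reduced to the setting of \S\ref{sec:setting}, as follows. Since $k$ is perfect, $K=k(x)$ is finite and separable over a purely transcendental extension $K_0$ of $k$. Lift $K_0$ to $\mathcal O_{S,x}$. This ring is then the local ring at a closed point of an affine $K_0$-scheme of finite type, and we extend scalars to $K$.

These operations are pro-\'etale. They preserve the numbers $c(y)$, and they commute with stalks, costalks and $\Omega_T$. Afterwards we have
\begin{equation}\label{eq:dimension}
c(y)+\dim\bar y\leq c(x)\qquad\text{whenever }x\in\bar y.
\end{equation}
\end{num}

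\begin{prop}\label{prop:costalk}
Let $S$ be a base scheme with infinite residue fields, and let $G\in\SHS(S)$ have transfers. If all stalks of $G$ have coniveau $\geq n$, then $x^!G$ has coniveau $\geq n-c(x)$ for every $x\in S$.
\end{prop}

\begin{proof}
We use induction on $c(x)$ and localize as in \ref{num:localize}. Put $m=n-c(x)$, which we may assume positive. Let $j\colon S\setminus x\to S$ be the inclusion and $G'=j_*j^*G$. In view of the fiber sequence $x^!G\to x^*G\to x^*G'$, it suffices to show that $x^*G'$ has coniveau $\geq m$.

We have $x^!G'=0$. If $y\neq x$ and $x\in\bar y$, then $y^!G'=y^!G$ has coniveau $\geq n-c(y)\geq\dim\bar y+m$, by induction and \eqref{eq:dimension}. Theorem \ref{thm:supports}, for $X=S\times\AAA^m$ and $e=0$, shows that $\tau_0^hG'\to x^*G'$ is a motivic equivalence.

Let $x^*G'\to E'$ be a map to an $m$-birational object. The composite $\tau_0^hG'\to E'$ factors through $\tau^h_0(x_*E')$. The latter is a colimit of spectra $E'_{W_x}(N_x)$, where $N_x$ is \'etale over $\AAA^m\times U$ and $W_x$ is quasi-finite over $U$. So $W_x$ has codimension $\geq m$, and these spectra vanish. Hence the map is null.
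\end{proof}

\subsection{A criterion for cancellation}

\begin{prop}\label{prop:loops}
In the setting of \S\ref{sec:setting}, let $G\in\SHS(S)$ have transfers. Suppose that, whenever $x\in\bar y$, the costalk $y^!G$ has coniveau $\geq\dim\bar y$ and $y^!\Omega_TG$ has coniveau $\geq\dim\bar y-1$. Then the exchange map
\[
\pi_*(x^*\Omega_TG)(K')\to\pi_*(\Omega_Tx^*G)(K')
\]
is injective for every finitely generated separable extension $K'/K$.
\end{prop}

\begin{proof}
It suffices to work with affine $U$. Let $t$ be the coordinate of $\AAA^1$, and put
\[
R^\natural(U)=\colim_{N,W}G_W(N).
\]
Here $N$ runs through the $\natural$-neighborhoods of $x\times U_1$ in $S\times U_1$, and $W$ through the closed subsets of $N$ disjoint from $x\times U_1^\circ$. The support $\{t=0\}$ is allowed, so the exchange map factors as
\[
x^*\Omega_TG=\LL\tau^h\Omega_TG\xrightarrow{\ \lambda\ }\LL R^h\xrightarrow{\ \mu\ }\Omega_Tx^*G,
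\]
where $\mu$ is restriction to $x\times U_1$. We prove three claims.

\emph{(a) The map $\lambda$ has a retraction.} Define $R'(U)=\colim G_W(N\times\AAA^1)$. Now $N$ is an $h$-neighborhood of $x\times U$, and $W$ is finite over $N$ and disjoint from $x\times U\times\Gm$. There are maps $\tau^h\Omega_TG\to R'\to R^h$.

Let $U$ be henselian local, and let $A$ be the henselization of $S\times U$ at the closed point of $x\times U$. A support for $R^h(U)$ is a closed subset of the henselization of $\AAA^1_A$ which meets the closed fiber at most in $t=0$. It is therefore finite over $A$. So $R'\to R^h$ is a local equivalence.

A support for $R'$ is closed in $N\times\PP^1$ and avoids $N\times\infty$. Forgetting it gives a map from $G_W(N\times\AAA^1)$ to
\[
\fib\big(G(N\times\PP^1)\to G(N\times\infty)\big)\simeq(\Omega_TG)(N).
\]
This is a retraction of $\tau^h\Omega_TG\to R'$.

\emph{(b) The composite $\LL R^z\to\LL R^h\to\Omega_Tx^*G$ is an equivalence.} For $\natural=z$, the schemes $N\setminus W$ are cofinal among the open neighborhoods of $x\times U_1^\circ$. Thus
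\[
R^z(U)=\fib\big(\tau^zG(U_1)\to\tau^zG(U_1^\circ)\big).
\]
The claim follows from Corollaries \ref{cor:framed}(3) and \ref{cor:zariski}.

\emph{(c) On homotopy groups at $K'$, the image of $\lambda$ is contained in the image of $\LL R^z$.} By Theorem \ref{thm:supports} with $e=1$, we have $\LL Q_1^h\Omega_TG=0$. Both $Q_1^h\Omega_TG$ and $\tau^h\Omega_TG$ are weakly framed. So $C_*\tau_1^h\Omega_TG(K')\to(x^*\Omega_TG)(K')$ is an equivalence, and every class comes from some
\[
\beta\in\pi_*G_{W\times 0}(N\times\AAA^1,\partial).
\]
Here $N$ is an $h$-neighborhood over $\Delta=\Delta^a_{K'}$, and $W\subset N$ has fibers of dimension $\leq 1$ over $\Delta$.

Apply Lemma \ref{lem:bertini} over $K'$, with $M=1$ and $e=0$, to the product of $\{0\}$ with the image of $W$ in $(S\setminus x)\times\Delta$. We get a function $f$ on $S_{K'}$, with $f(x)=0$, such that $W\cap\{f=0\}$ is quasi-finite over $\Delta$.

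The automorphisms $t\mapsto t-sf$ of $N\times\AAA^1$, for $s\in\AAA^1$, carry $\beta$ to classes supported on $\{(w,sf(w))\mid w\in W\}$. These supports avoid $x\times\Delta\times\Gm$, so we obtain an $\AAA^1$-homotopy in $R^h(\Delta,\partial)$. For $s=1$ the support is quasi-finite over $\Delta\times\AAA^1$ along $t=0$, hence on a neighborhood of $t=0$.

Thus $\lambda(\beta)$ comes from $R^h_{\qf}$, where $R^\natural_{\qf}$ is defined like $R^\natural$ using only supports quasi-finite over $U_1$. If $U$ is henselian local, then so is $U_1$. As in Lemma \ref{lem:tube}(2), the map $R^z_{\qf}\to R^h_{\qf}$ is therefore a local equivalence. This proves (c).

Suppose now that $\mu\lambda(\beta)=0$. Then $\lambda(\beta)=0$ by (b) and (c), and $\beta=0$ by (a).
\end{proof}

\begin{thm}\label{thm:criterion}
Let $S$ be a base scheme of dimension $\leq d$ with infinite residue fields. Let $G_0,G\in\SHS(S)$ have transfers, and let $u\colon G_0\to\Omega_TG$ be a map. Suppose that for every $y\in S$:
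\begin{enumerate}
\item the induced map $y^*G_0\to\Omega_Ty^*G$ is an equivalence;
\item $y^*G_0$ has coniveau $\geq d-1$ and $y^*G$ has coniveau $\geq d$.
\end{enumerate}
Then $u$ is an equivalence.
\end{thm}

\begin{proof}
We show by induction on $c(x)$ that $x^*u$ is an equivalence. Localize as in \ref{num:localize}. By induction and \ref{num:facts}(1), $u$ is an equivalence on the punctured spectrum of $\mathcal O_{S,x}$. So $y^!\Omega_TG\simeq y^!G_0$ if $y\neq x$ and $x\in\bar y$.

By Proposition \ref{prop:costalk} and \eqref{eq:dimension}, the hypotheses of Proposition \ref{prop:loops} hold at these points. They are empty at $y=x$. In the sequence
\[
x^*G_0\xrightarrow{x^*u}x^*\Omega_TG\to\Omega_Tx^*G,
\]
the composite is an equivalence by (1), and the second map is injective on the homotopy groups at all fields. So $x^*u$ is an equivalence by \ref{num:facts}(3).
\end{proof}

\section{Cancellation for Milnor-Witt motives}\label{sec:cancellation}

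\subsection{Milnor-Witt motives over a base}

Let $S$ be a regular base scheme. It is essentially smooth over $k$. For $U,Y\in\Sm_S$, with $Y$ of relative dimension $r$, the group of finite MW-correspondences is
\[
\Cor_S(U,Y)=\colim_Z\widetilde{\CH}{}^r_Z(U\times_SY,\omega_{Y/S}),
\]
where $Z$ runs through the closed subsets finite over $U$. This is the construction of \cite{CF}, which is valid in all characteristics, carried out over $S$; see \cite[\S3]{DK} and \cite{Yan}. We write $\tc_S(Y)$ for the presheaf represented by $Y$. As in \cite{DF}, $\DMe(S)$ is the $\AAA^1$-local derived category of Nisnevich sheaves on $\Cor_S$. It is generated by the motives $\tM(Y)$.

Forgetting transfers gives a conservative functor $\DMe(S)\to\SHS(S)$, which we omit from the notation. It preserves colimits, commutes with $\Omega_T$ and sends $\tM(Y)$ to $\LL\tc_S(Y)$. Its values have transfers, because framed correspondences map to MW-correspondences \cite[\S4]{EHKSY20}. The functor $\Omega_T$ is right adjoint to $\mathscr D\mapsto\mathscr D(1)[2]$.

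\begin{lem}\label{lem:basechange}
For $x\in S$, the base change functor $x^*\colon\DMe(S)\to\DMe(k(x))$ commutes with forgetting transfers.
\end{lem}

\begin{proof}
Localize as in \ref{num:localize}, so that $S$ is smooth over $K=k(x)$. Neither this step nor Lemma \ref{lem:tube}(1) requires $K$ to be infinite. We must show that $\tau^h\tc_S(Y)\to\tc_K(Y_x)$ is a motivic equivalence, for $Y$ in a family of generators.

A support that is finite over a henselian local scheme is a disjoint union of henselian local schemes. Thus, by \'etale excision, the sheaf associated to $\tau^h\tc_S(Y)$ is unchanged when $Y$ is replaced by an \'etale neighborhood of $Y_x$.

We may assume that $Y$ is \'etale over $\AAA^r_S$. Then $Y$ and $Y_x\times_KS$ have a common \'etale neighborhood of $Y_x$, namely an open subscheme of their fiber product over $\AAA^r_S$. So we may assume $Y=Y_x\times_KS$. In this case $\tc_S(Y)$ is the pull-back of $\tc_K(Y_x)$ along $S\to\Spec K$, and $x$ is a section of this morphism.
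\end{proof}

\subsection{The case of a field}

Let $K$ be an infinite finitely generated extension of $k$.

\begin{lem}\label{lem:twist}
For $\mathscr D\in\DMe(K)$, the object $\mathscr D(n)$ has coniveau $\geq n$.
\end{lem}

\begin{proof}
We may assume $\mathscr D=\tM(Y)$. Then $\mathscr D(n)[2n]=\LL H$, where
\[
H=\tc_K(Y\times\AAA^n)/\tc_K(Y\times(\AAA^n\setminus0)).
\]
Let $\alpha\in\Cor_K(U,Y\times\AAA^n)$, and let $W$ be the image of its support in $\AAA^n\times U$. It is finite over $U$. The translates of $\alpha$ by $-v$, for $v\in\AAA^n$, form a section of $H$ over $\AAA^n\times U$. This section vanishes outside $W$ and restricts to $\alpha$ at $v=0$.

So $H\to\LL H$ factors through $\tau_0^h\LL H$, formed with $S=\Spec K$ and $m=n$. If $E'$ is $n$-birational, then $\tau_0^hE'=0$. Hence every map $\LL H\to E'$ is null.
\end{proof}

The next result is not new: it is Voevodsky's argument, as adapted in \cite{FO} and \cite{DK}, combined with Theorem \ref{thm:strict}. We recall the proof to make clear that $K$ may be imperfect or of characteristic $2$.

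\begin{prop}\label{prop:field}
For $\mathscr D\in\DMe(K)$, the unit $\mathscr D\to\Omega_T(\mathscr D(1)[2])$ is an equivalence.
\end{prop}

\begin{proof}
We may assume $\mathscr D=\tM(Y)$. Let $\iota$ be the identity of $\Gm$ minus the constant map with value $1$, and let $\mathbb G$ be the image of this idempotent. For $K'/K$ finitely generated and separable, put
\[
A_a=\pi_*C_*\tc_K(Y\times\mathbb G^{\otimes a})(\mathbb G^{\otimes a}_{K'}).
\]
By Corollary \ref{cor:framed}, these are groups of morphisms in $\DMe(K')$. We must show that $\sigma=(-)\times\iota\colon A_0\to A_1$ is bijective.

Let $\alpha\in\Cor_K(U\times\Gm,Y'\times\Gm)$, and let $t_1,t_2$ be the two coordinates. For $r\gg0$, the zero loci of $t_1^{r+1}-1$ and $t_1^{r+1}-t_2$ on the support of $\alpha$ are finite over $U$ \cite[Lem.~4.1]{Voe10}. Multiply $\alpha$ by the difference of the Chow-Witt classes of these two functions, and push forward. We get $\rho_r(\alpha)\in\Cor_K(U,Y')$. By the base change and projection formulas, $\rho_r$ is natural in $U$, and
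\[
\rho_r(\iota\times\alpha)=\iota\times\rho_r(\alpha),\qquad\rho_r(\beta\times\iota)=\langle-1\rangle\beta.
\]
For the second formula, note first that the two functions agree on $t_2=1$. On the diagonal they become the monic polynomials $t^{r+1}-1$ and $t^{r+1}-t$, whose classes on $\AAA^1$ have the same degree in $\mathrm{GW}(K)$. Only the second vanishes at $0$, with local degree $\langle-1\rangle$.

It follows that each $\sigma\colon A_a\to A_{a+1}$ is injective. The cyclic permutation of $\mathbb G^{\otimes3}$ is the identity in $\DMe(K')$, as it already is in $\SHS(K')$. So $\phi\times\iota\times\iota=\iota\times\iota\times\phi$ in $A_3$ for every $\phi\in A_1$. Applying $\rho_r$ gives $\langle-1\rangle\sigma(\phi)=\sigma\sigma(\rho_r\phi)$. Hence $\phi=\sigma(\langle-1\rangle\rho_r\phi)$.
\end{proof}

\subsection{The embedding theorem}

\begin{thm}\label{thm:main}
Let $S$ be a smooth $k$-scheme of dimension $d$, and let $n\geq\max(d-1,0)$. For all $\mathscr C,\mathscr D\in\DMe(S)$, the Tate twist induces an isomorphism
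\[
\Hom_{\DMe(S)}(\mathscr C,\mathscr D(n))\to\Hom_{\DMe(S)}(\mathscr C(1),\mathscr D(n+1)).
\]
\end{thm}

\begin{proof}
By adjunction, we must show that the unit $u\colon\mathscr D(n)\to\Omega_T(\mathscr D(n+1)[2])$ is an equivalence. Restriction to $S\times_k\Spec k(t)$ commutes with twists and with $\Omega_T$, and it is conservative by \ref{num:facts}. We may thus replace $S$ by this regular base scheme, which has dimension $d$ and infinite residue fields.

By Lemma \ref{lem:basechange}, the map $y^*\mathscr D(n)\to\Omega_Ty^*\mathscr D(n+1)[2]$ is the unit over $k(y)$. It is an equivalence by Proposition \ref{prop:field}. By Lemmas \ref{lem:basechange} and \ref{lem:twist}, the stalks of $\mathscr D(n)$ and $\mathscr D(n+1)$ have coniveau $\geq d-1$ and $\geq d$ respectively. Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{coro}
Let $\widetilde{\mathrm{DM}}(S)$ be obtained from $\DMe(S)$ by inverting the Tate object. Under the same assumptions,
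\[
\Hom_{\DMe(S)}(\mathscr C,\mathscr D(n))\simeq\Hom_{\widetilde{\mathrm{DM}}(S)}(\Sigma^\infty\mathscr C,\Sigma^\infty\mathscr D(n)).
\]
\end{coro}

\begin{proof}
By the theorem, the suspension spectrum of $\mathscr D(n)$ is an $\Omega_T$-spectrum.
\end{proof}

\section{Optimality of the bound}\label{sec:optimal}

We say that \emph{cancellation holds in weight $n$ over $S$} if the conclusion of Theorem \ref{thm:main} holds for all $\mathscr C$ and $\mathscr D$. It then holds in all larger weights. It also holds over $S'$ for every \'etale morphism $\pi\colon S'\to S$. Indeed, every object $\mathscr D$ over $S'$ is a summand of $\pi^*\pi_\sharp\mathscr D$, and $\pi^*$ commutes with twists and with $\Omega_T$.

\subsection{An obstruction}

Motivic cohomology of a singular scheme means here the theory represented by the motivic ring spectrum $\mathrm H\QQ$. We use proper base change and descent for closed covers in the stable motivic homotopy category; see \cite{CD}.

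\begin{lem}\label{lem:obstruction}
Let $S$ be smooth over $k$ and $x\in S(k)$. Let $g\colon Y\to S$ be projective and finite over $S\setminus x$, with $Y$ smooth over $k$, and put $E=g^{-1}(x)$. If cancellation holds in weight $n$ over $S$, then $H^{2n+1}(E_K,\QQ(n))=0$ for every finitely generated extension $K/k$.
\end{lem}

\begin{proof}
The complexes $G_r=g_*\QQ(r)[2r]$ have ordinary transfers, so they are objects of $\DMe(S)$. They form the $\Omega_T$-spectrum $g_*\mathrm H\QQ$. With rational coefficients, ordinary motives are a direct factor of Milnor-Witt motives \cite{DF}, so the two Tate twists agree on the $G_r$.

Let $j\colon S\setminus x\to S$ be the inclusion. The map $j^*G_r(1)[2]\to j^*G_{r+1}$ is an equivalence. Indeed, finite push-forward is exact for the Nisnevich topology and commutes with stalks, so this reduces to the projection formula for a finite field extension. That formula is clear in the separable case, and a purely inseparable extension does not change rational motivic cohomology.

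Hence $j_\sharp j^*G_r=(j_\sharp j^*G_0)(r)[2r]$. By Lemma \ref{lem:basechange}, $j_\sharp$ commutes with forgetting transfers. The hypothesis says that the objects $j_\sharp j^*G_r$, for $r\geq n$, form an $\Omega_T$-spectrum. By gluing, the same is true of the $x_*x^*G_r$, and so of the $x^*G_r$. The latter spectrum is $x^*g_*\mathrm H\QQ$. By proper base change,
\[
\pi_{-1}(x^*G_n)(K)=H^{2n+1}(E_K,\QQ(n)).
\]

On the other hand, $H^i(-,\QQ(n))$ vanishes on smooth $k$-schemes for $i>2n$. So $\tau^hG_n$ is a presheaf of connective spectra. Then $x^*G_n=\LL\tau^hG_n$ is connective on fields, by Morel's connectivity theorem \cite{Mor,HK}.
\end{proof}

\subsection{A singularity of dimension $d$}

\begin{thm}\label{thm:sharp}
Let $S$ be a smooth $k$-scheme of dimension $d\geq2$. Then cancellation does not hold in weight $d-2$ over $S$.
\end{thm}

\begin{proof}
Put $n=d-2$. We may replace $S$ by an \'etale $S$-scheme, and in particular $k$ by a finite extension.

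\emph{Step 1: a hypersurface.} We choose a smooth hypersurface $X\subset\PP^{d-1}$ of degree $\delta\geq2$. If $n\geq1$, we require that its geometric $\ell$-adic cohomology $H^n(X)$ is not supported on a divisor. In characteristic $0$ it suffices to take $\delta\geq d$, so that $h^{n,0}(X)\neq0$.

In characteristic $p$, take $X$ defined over $\mathbb F_p$ and without $\mathbb F_p$-points \cite[Thm.~1.2]{Poo}. If $H^n(X)$ were supported on a divisor, the Frobenius eigenvalues on $H^i(X)$ would be divisible by $p$ for all $i>0$. As in \cite{Esn}, the trace formula would give $\#X(\mathbb F_p)\equiv1$ modulo $p$, a contradiction.

\emph{Step 2: a morphism.} Let $z_0,\dots,z_d$ be coordinates on $\PP^d$. By Bertini's theorem, there are forms $F$ and $H$, of degrees $\delta$ and $\delta+2$, such that $X=\{z_0=F=0\}$ and such that $z_0$, $F$ and $H$ define smooth hypersurfaces meeting transversally. Put $B=X\cap\{H=0\}$.

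Let $Y$ be obtained by blowing up $\PP^d$ along $\{z_0=H=0\}$, and then along the strict transform of $\{F=H=0\}$. The strict transforms of $\{z_0=0\}$ and $\{F=0\}$ are
\[
E_1\simeq\PP^{d-1},\qquad E_2\simeq\mathrm{Bl}_B\{F=0\},\qquad\text{with } E_1\cap E_2\simeq X.
\]
The ideal $(H,z_0F)$ becomes invertible on $Y$. So $[H:z_0Fz_0:\dots:z_0Fz_d]$ defines a morphism $Y\to\PP^{d+1}$, whose fiber over $[1:0:\dots:0]$ is $E_1\cup E_2$.

Outside this fiber the morphism is quasi-finite. Indeed, it determines the point of $\PP^d$ and the ratio $[H:z_0F]$, and this ratio is a coordinate on every line contracted by $Y\to\PP^d$ that is not contained in $E_2$.

Composing with a general linear projection, we get $g\colon Y\to\PP^d$. It is finite away from one rational point, and the fiber $E$ over that point is the disjoint union of $E_1\cup E_2$ and a finite set. After shrinking $S$, there is an \'etale map $S\to\PP^d$ for which the preimage of that point is a single rational point $x$. We pull $g$ back to $S$.

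\emph{Step 3: conclusion.} Suppose that cancellation holds in weight $n$. By Lemma \ref{lem:obstruction} and the Mayer-Vietoris sequence of $E_1\cup E_2$, the restriction map
\[
\CH^n(E_{1,K})_\QQ\oplus\CH^n(E_{2,K})_\QQ\to\CH^n(X_K)_\QQ
\]
is surjective for every finitely generated $K/k$. If $n=0$ and $K$ splits $X$, the image has dimension $1$ and the target has dimension $\delta\geq 2$, which is absurd.

If $n\geq1$, we take $K=k(X)$ and argue as in \cite{BS}. Spreading out a preimage of the generic point, we can write the class of the diagonal in $\CH^n(X\times X)_\QQ$ as $\Gamma_0+\Gamma_1+\Gamma_2$. Here $\Gamma_0$ is supported on $D\times X$ for a divisor $D$, and $\Gamma_i$ is the restriction of a class on $X\times E_i$ for $i=1,2$. Let these correspondences act on $H^n(X)$, from the first factor to the second.

For $i=1,2$, the image of $\Gamma_i$ lies in the image of $H^n(E_i)\to H^n(X)$. By the weak Lefschetz theorem and the blow-up formula, the latter is spanned by a power of the hyperplane class and by classes supported on $B$. So it is supported on a divisor.

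The action of $\Gamma_0$ factors through $H^n(\widetilde D)$, where $\widetilde D$ is a smooth projective alteration of $D$. As $\dim\widetilde D=n-1$, this group is supported on a general hyperplane section of $\widetilde D$. Over this section, a lift of $\Gamma_0$ to $\widetilde D\times X$ has dimension $\leq n-1$. So the image of $\Gamma_0$ is also supported on a divisor.

The diagonal acts as the identity. Hence $H^n(X)$ is supported on a divisor, contrary to Step 1.
\end{proof}

\begin{rem}
The arguments of Sections \ref{sec:cancellation} and \ref{sec:optimal} remain valid with Chow groups in place of Chow-Witt groups. Thus $d-1$ is also the exact bound for Voevodsky's category $\mathrm{DM}^{\mathrm{eff}}(S)$. In both cases the failure in weight $d-2$ occurs already with rational coefficients.
\end{rem}

\end{document}
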